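# The Fu–Yau solutions over K3 orbifolds by the implicit function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino, Grantcharov and Vezzoni extended the Fu–Yau solutions of the Hull–Strominger system to torus bundles over K3 orbifolds. We give a short proof of their theorem, which includes that of Fu and Yau. As the base is inflated, the Chern connection converges to a fixed triangular connection and the anomaly equation becomes a Poisson equation. The implicit function theorem then gives exact solutions. No continuity method, nonlinear a priori estimate or curvature computation is needed. We also determine exactly which of the connected sums considered by these authors arise from the construction.

## 1. Introduction

Let $M$ be a compact complex threefold with a nowhere vanishing holomorphic 3-form $\psi$. Let $V$ be a holomorphic vector bundle on $M$, and let $\alpha'\in\mathbb R$. The Hull–Strominger system for a Hermitian form $\omega$ on $M$ and a Hermitian metric $H$ on $V$ is

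$$F_H\wedge\omega^2=0,\qquad F_H^{2,0}=F_H^{0,2}=0,\tag{1}$$

$$d(\|\psi\|_\omega\,\omega^2)=0,\tag{2}$$

$$i\partial\bar\partial\omega=\frac{\alpha'}4\big(\operatorname{tr}R\wedge R-\operatorname{tr}F_H\wedge F_H\big).\tag{3}$$

Here $R$ and $F_H$ are the curvatures of the Chern connections of $\omega$ and $H$. Equation (3) is called the anomaly equation.

A *K3 orbifold* is a compact complex surface $X$ with singularities $\mathbb C^2/G$, $G\subset SU(2)$ finite, whose minimal resolution is a K3 surface. Forms and bundles on $X$ are meant in the orbifold sense, and $e(X)=\int_Xc_2(X)$ is the orbifold Euler number. Given a Kähler form $\omega_X$, we put $\mathrm{vol}=\omega_X^2/2$ and define the norm of a real form by $\beta\wedge*\beta=|\beta|^2\mathrm{vol}$. We take $T^2=\mathbb R^2/\mathbb Z^2$ and usually omit pull-backs from the notation.

**Theorem A** (Fino–Grantcharov–Vezzoni [FGV]). *Let $X$ be a K3 orbifold with a Ricci-flat Kähler form $\omega_X$. Let $\omega_1,\omega_2$ be closed anti-self-dual $(1,1)$-forms representing classes in $H^2_{orb}(X,\mathbb Z)$, such that the corresponding principal $T^2$-orbibundle $\pi:M\to X$ has smooth total space. Let $(\theta_1,\theta_2)$ be a connection on it with $d\theta_j=\omega_j$. Let $E$ be a stable bundle of degree $0$ on $(X,\omega_X)$ such that*

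$$\alpha'\Big(e(X)-\big(c_2(E)-\tfrac12c_1^2(E)\big)\Big)=\frac1{4\pi^2}\int_X\big(|\omega_1|^2+|\omega_2|^2\big)\,\mathrm{vol}.\tag{4}$$

*Then $M$ is a complex threefold with trivial canonical bundle, and there are a metric $h$ on $E$ and a smooth function $u$ on $X$ such that*

$$V=\pi^*E,\qquad H=\pi^*h,\qquad \omega=e^u\omega_X+\theta_1\wedge\theta_2$$

*solve (1)–(3).*

### Previous proofs

The threefolds and their balanced metrics are due to Goldstein and Prokushkin [GP]. For smooth $X$, Theorem A is due to Fu and Yau [FY1, FY2]. They compute $\operatorname{tr}R\wedge R$, reduce (3) to an equation of Monge–Ampère type, and solve it by the continuity method with a priori estimates up to third order.

Phong, Picard and Zhang gave a second proof using the Anomaly flow [PPZ1]. The same authors [PPZ2], and Chu, Huang and Zhu [CHZ], later solved the Fu–Yau equation in all dimensions. The simplest proof we know is that of [PPZ2], which treats both signs of $\alpha'$ together and finds a solution for each large value of $\int e^u$. It starts from the Fu–Yau curvature formula, and needs Moser iteration followed by first, second and third order estimates.

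For orbifolds, [FGV] repeats the curvature computation, adapts the estimates of [FY1] to foliations, and uses El Kacimi's theory of transversally elliptic operators. The later paper [FGM] quotes that result.

Garcia-Fernandez [GF] observed that (3) reduces to a Poisson equation if $R$ is replaced by the curvature of a Hermitian–Yang–Mills connection pulled back from the base. This solves a different system.

### What is new

The new ingredient is formula (7) below. It shows that the Chern connection of $(\varepsilon^{-1}+w)\,\omega_X+\theta_1\wedge\theta_2$ extends smoothly across $\varepsilon=0$, where it no longer depends on $w$. So (3), with the Chern connection and with $\alpha'$ fixed, is a regular perturbation of a Poisson equation like the one in [GF].

This replaces both the curvature computation and all the nonlinear estimates. It gives a solution for every sufficiently large mean value $t$ of $e^u$, with $e^u=t+w_0+O(t^{-1})$ for a fixed function $w_0$.

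The large-base regime is also that of [FY1, PPZ2] and of the formal expansions in physics [BS, MMS]. The implicit function theorem was applied to the Hull–Strominger system in [LY, AG, CPY], starting from a Kähler threefold. Here $M$ is in general non-Kähler, and we start from a connection that is not the Chern connection of any metric in the family.

Section 2 contains the whole proof of Theorem A. Section 3 proves the application in [FGV] in sharp form. Write

$$Y_k=\#_k(S^2\times S^3),\qquad Z_r=\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3).$$

**Theorem B.** *The manifold $S^1\times Y_k$ is the total space of a $T^2$-orbibundle with anti-self-dual curvature over a Ricci-flat K3 orbifold if and only if $3\le k\le21$. The same holds for $Z_r$ if and only if $3\le r\le20$. In these ranges the manifolds carry a complex structure with trivial canonical bundle, a balanced metric, and a solution of (1)–(3) as in Theorem A, with $\alpha'>0$ and $F_H\ne0$.*

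The ranges stated in [FGV] are $13\le k\le22$ and $14\le r\le22$. Those stated in [FGM] are $4\le k\le22$ and $5\le r\le22$. The cases $k=3$ and $r=3,4$ appear to be new.

The upper limit 22 in those papers is an indexing slip. It is attributed there to the Fu–Yau examples, which have $k=21$ and $r=20$. By Theorem B, the values $k=22$ and $r=21,22$ cannot arise from this construction.

## 2. Proof of Theorem A

Besides the implicit function theorem and linear Schauder theory, we use two standard facts.

**Chern–Weil theory.** For every connection $D$, unitary or not, on a complex bundle $Q$ over $X$,

$$\int_X\operatorname{tr}F_D\wedge F_D=8\pi^2\big(c_2(Q)-\tfrac12c_1^2(Q)\big).\tag{5}$$

The usual proof by transgression and Stokes' theorem applies to connections of class $C^2$.

**The Donaldson–Uhlenbeck–Yau theorem.** A stable bundle $E$ of degree $0$ on a compact Kähler orbifold surface has a Hermitian metric $h$ with $F_h\wedge\omega_X=0$. See [Do, UY] for manifolds, and [ES] or [Fa, Theorem 1] for orbifolds.

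Fix such an $h$. As in all earlier proofs, this theorem is used only for equation (1).

### Step 1. The ansatz

This step is the standard computation of [GP, FY1]. Put

$$\theta=\theta_1+i\theta_2,\qquad \eta=d\theta=\omega_1+i\omega_2,\qquad \chi=\theta_1\wedge\theta_2=\tfrac i2\theta\wedge\bar\theta.$$

Anti-self-duality gives $\omega_j\wedge\omega_X=0$ and $\omega_j^2=-|\omega_j|^2\mathrm{vol}$.

Define an almost complex structure on $M$ by

$$\Lambda^{1,0}M=\pi^*\Lambda^{1,0}X\oplus\mathbb C\theta .$$

Since $d\theta$ has type $(1,1)$, this structure is integrable, with $\partial\theta=0$ and $\bar\partial\theta=\eta$.

Let $\psi_X$ be a holomorphic volume form on $X$. Its norm is constant because $\omega_X$ is Ricci-flat. The nowhere vanishing $(3,0)$-form $\psi=\psi_X\wedge\theta$ is holomorphic, since $d\psi=\psi_X\wedge\eta=0$.

For a positive function $f=e^u$ on $X$, let $\omega=f\omega_X+\chi$. Then $\omega^2=f\omega_X\wedge(f\omega_X+2\chi)$, so $F_h\wedge\omega^2=0$ and (1) holds. Also $\|\psi\|_\omega=c/f$ for a constant $c$, so

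$$\|\psi\|_\omega\,\omega^2=c\,(f\omega_X^2+2\omega_X\wedge\chi).$$

The first term is closed because it is a top form on $X$. The second is closed because $\omega_X\wedge\omega_j=0$. Thus (2) holds.

Let $\Delta=\operatorname{div}\operatorname{grad}$ on $X$. We have $i\partial\bar\partial f\wedge\omega_X=\frac12\Delta f\,\mathrm{vol}$ and

$$i\partial\bar\partial\chi=-\tfrac12\partial(\eta\wedge\bar\theta)=-\tfrac12\eta\wedge\bar\eta=\tfrac12\big(|\omega_1|^2+|\omega_2|^2\big)\mathrm{vol}.$$

So the remaining equation (3) reads

$$\big(\Delta f+|\omega_1|^2+|\omega_2|^2\big)\mathrm{vol}=\frac{\alpha'}2\big(\operatorname{tr}R\wedge R-\operatorname{tr}F_h\wedge F_h\big).\tag{6}$$

### Step 2. The Chern connection

Let $Q=\Lambda^{1,0}X\oplus\mathbb C$. This is a bundle on $X$ with $c_1(Q)=0$ and $c_2(Q)=e(X)$. Identify $\pi^*Q$ with $\Lambda^{1,0}M$ by $(a,s)\mapsto a+s\theta$. The metric and the holomorphic structure of $\Lambda^{1,0}M$ are then

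$$|a+s\theta|^2_\omega=f^{-1}|a|^2+|s|^2,\qquad \bar\partial(a+s\theta)=(\bar\partial a+s\eta)+\bar\partial s\wedge\theta.$$

Here a $(1,0)$-coframe $(e^j)$ counts as unitary when the Hermitian form is $\frac i2\sum e^j\wedge\bar e^j$.

Let $\nabla$ be the Chern connection of $\omega_X$ on $\Lambda^{1,0}X$. Regard $\eta$ as a $(0,1)$-form $B$ with values in $\operatorname{Hom}(\mathbb C,\Lambda^{1,0}X)$, by setting $B(v)=\iota_{v^{0,1}}\eta$. Let $B^*$ be its adjoint with respect to $\omega_X$. This is the $(1,0)$-form with $B^*(v)=B(v)^*$ for real vectors $v$.

**Lemma.** *The Chern connection of $\omega$ on $\Lambda^{1,0}M$ is the pull-back of the connection*

$$\begin{pmatrix}\nabla-f^{-1}\partial f& B\\ -f^{-1}B^*& d\end{pmatrix}\quad\text{on }Q.$$

*Proof.* The $(0,1)$-part of this connection is the operator $\bar\partial$ displayed above. Its diagonal part preserves the metric $f^{-1}|a|^2+|s|^2$. Its off-diagonal part is skew-Hermitian, because the adjoint of $B$ for this metric is $f^{-1}B^*$. These properties characterize the Chern connection. ∎

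Passing to the dual bundle replaces the curvature by minus its transpose. So this connection computes $\operatorname{tr}R\wedge R$.

Now write $f=\varepsilon^{-1}+w$. Then $\partial f=\partial w$ and $f^{-1}=\varepsilon/(1+\varepsilon w)$, so the connection of the Lemma is

$$\boxed{\;D_{\varepsilon,w}=\begin{pmatrix}\nabla& B\\ 0& d\end{pmatrix}-\frac{\varepsilon}{1+\varepsilon w}\begin{pmatrix}\partial w\cdot\mathrm{Id}&0\\ B^*&0\end{pmatrix}.\;}\tag{7}$$

This formula defines a connection on $Q$ whenever $1+\varepsilon w>0$, including when $\varepsilon\le0$. At $\varepsilon=0$ it does not depend on $w$. Let $F_{\varepsilon,w}$ be its curvature.

### Step 3. The implicit function theorem

Fix $0<\gamma<1$. Let $C_0^{k,\gamma}$ be the Banach space of real $T^2$-invariant functions of class $C^{k,\gamma}$ and mean zero on the closed manifold $M$. We regard them as functions on $X$.

On invariant functions, the Laplace–Beltrami operator of $(M,\omega_X+\chi)$ equals $\Delta$. Indeed, $*_Mdw=*_Xdw\wedge\chi$, and $*_Xdw\wedge d\chi=0$ because 5-forms on $X$ vanish. The Laplacian of $M$ is an isomorphism between Hölder spaces of mean-zero functions, and it commutes with $T^2$. Hence

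$$\Delta:C_0^{3,\gamma}\to C_0^{1,\gamma}\quad\text{is an isomorphism.}\tag{8}$$

On the open set $U=\{(\varepsilon,w)\in\mathbb R\times C_0^{3,\gamma}:1+\varepsilon w>0\}$, define $\Phi$ by

$$\Phi(\varepsilon,w)=\Delta w+|\omega_1|^2+|\omega_2|^2-\frac{\alpha'}2\,\frac{\operatorname{Re}\operatorname{tr}F_{\varepsilon,w}\wedge F_{\varepsilon,w}-\operatorname{tr}F_h\wedge F_h}{\mathrm{vol}} .$$

It has three properties.

1. *$\Phi$ is a smooth map from $U$ to $C^{1,\gamma}$.* Multiplication and inversion are smooth in Hölder algebras. So by (7) the connection depends smoothly on $(\varepsilon,w)$ in $C^{2,\gamma}$, and its curvature depends smoothly on $(\varepsilon,w)$ in $C^{1,\gamma}$.

2. *$\Phi$ takes values in $C_0^{1,\gamma}$.* Applying (5) to $Q$ and to $E$ gives
$$\int_X\Phi\,\mathrm{vol}=\int_X\big(|\omega_1|^2+|\omega_2|^2\big)\mathrm{vol}-4\pi^2\alpha'\Big(e(X)-c_2(E)+\tfrac12c_1^2(E)\Big),$$
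which is zero by (4).

3. *$\Phi(0,w)=\Delta w+\mu$, where $\mu=\Phi(0,0)$.* This holds because $D_{0,w}$ does not depend on $w$.

Put $w_0=-\Delta^{-1}\mu$. Then $\Phi(0,w_0)=0$, and the derivative of $\Phi$ in $w$ at this point is the isomorphism (8). The implicit function theorem gives, for all small $\varepsilon$, a function $w_\varepsilon=w_0+O(\varepsilon)$ in $C_0^{3,\gamma}$ with $(\varepsilon,w_\varepsilon)\in U$ and $\Phi(\varepsilon,w_\varepsilon)=0$.

These functions are smooth. By (7), in a uniformizing chart the equation has the form

$$\Delta w+\mu+\varepsilon\,G(x,\varepsilon,w,\nabla w,\nabla^2w)=0,$$

with $G$ smooth where $1+\varepsilon w>0$. The $w_\varepsilon$ are bounded in $C^2$, so the equation is elliptic at $w_\varepsilon$ for small $\varepsilon$. Differentiating it shows that each first derivative of $w_\varepsilon$ solves a linear elliptic equation with coefficients and right side in $C^{1,\gamma}$. Hence $w_\varepsilon\in C^{4,\gamma}$ by [GT, Theorem 6.17], and $w_\varepsilon\in C^\infty$ by induction.

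Finally, take $\varepsilon>0$ small and set $e^u=f=\varepsilon^{-1}+w_\varepsilon$, which is positive. By the Lemma, $\operatorname{tr}F_{\varepsilon,w_\varepsilon}\wedge F_{\varepsilon,w_\varepsilon}=\operatorname{tr}R\wedge R$. This form is real because the Chern connection is unitary. So $\Phi(\varepsilon,w_\varepsilon)=0$ is exactly equation (6), and Theorem A is proved. ∎

**Remark (the foliated version).** The argument also covers the setting of [FGV, Theorem 3.1], where no torus action is assumed. There $(M,\omega_B+\chi)$ is a compact Hermitian threefold, with $\chi=\frac i2\theta\wedge\bar\theta$ for a unit $(1,0)$-form $\theta$. One assumes

$$\partial\theta=0,\qquad d\omega_B=0,\qquad d\theta\wedge\omega_B=0,\qquad F_H\wedge\omega_B=0.$$

One is also given a closed unit $(2,0)$-form $\psi_B$ that is horizontal, meaning annihilated by contraction with $\ker\omega_B$. The integral hypothesis is that (3) holds for $\omega_B+\chi$ after wedging with $\omega_B+\chi$ and integrating.

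Let $\xi_1,\xi_2$ be the frame of $\ker\omega_B$ dual to $\theta_1,\theta_2$. Wedging with $\omega_B$ is injective on 1-forms, so contracting the last two assumptions with $\xi_j$ shows that $d\theta$ and $F_H$ are horizontal. The closed forms $\omega_B$, $\psi_B$, $d\theta$ and $\operatorname{tr}F_H\wedge F_H$ therefore descend to the local leaf spaces. The $\xi_j$ preserve $\theta$, $\omega_B$ and $\psi_B$, so they are Killing fields.

The computations of Steps 1 and 2 are local and apply unchanged. In Step 3, use the functions killed by $\xi_1,\xi_2$. The transgression form $\tau$ between any two connections (7) is a horizontal 3-form, so $\int_Md\tau\wedge\chi=\int_M\tau\wedge d\chi=0$. Hence the mean of $\Phi$ is constant on $U$. It vanishes at $(1,0)$ by the integral hypothesis. This gives property 2, and the rest of the proof is the same.

## 3. Proof of Theorem B

### Necessity

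Suppose $[\omega_1],[\omega_2]$ span a subspace of dimension $m$ in $H^2(X,\mathbb R)$. The real Leray spectral sequence of $\pi$ has $E_2=H^*(X)\otimes\Lambda(\theta_1,\theta_2)$, with $d_2\theta_j=[\omega_j]$. Since $b_1(X)=0$, it gives $b_1(M)=2-m$, and $b_2(M)=b_2(X)-m$ when $m\ge1$.

We have $b_2(X)\le22$ and $b^+(X)=3$. Anti-self-duality gives $b^-(X)\ge m$. So for $m\geq 1$,

$$3\le b_2(M)\le22-m.$$

For $S^1\times Y_k$ we have $m=1$ and $b_2=k$. For $Z_r$ we have $m=2$ and $b_2=r$. This gives the stated bounds.

### Results used in the construction

Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. A *root* is a vector of square $-2$.

**(a)** An even negative definite lattice of rank at most 19 with cyclic discriminant group embeds primitively in $\Lambda$ [Ni, Corollary 1.12.3].

**(b)** Let $P\subset\Lambda_{\mathbb R}$ be a positive definite 3-plane. Then there are a K3 surface $S$, a marking $H^2(S,\mathbb Z)\cong\Lambda$, and a contraction $S\to X$ onto a Ricci-flat K3 orbifold with the following properties. The classes of $\omega_X,\operatorname{Re}\psi_X,\operatorname{Im}\psi_X$ span $P$, and the contracted curves form a system of simple roots for the roots in $\Lambda\cap P^\perp$ [Mo, KT].

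**(c)** Let $C\subset S$ be an $A_n$-chain of smooth rational curves with $n\le18$. If their classes span a primitive sublattice, then $S\setminus C$ is simply connected [SZ, Theorem 4.3].

**(d)** A closed simply connected spin 5-manifold with $H_2\cong\mathbb Z^k$ is diffeomorphic to $Y_k$ [Sm]. A closed simply connected spin 6-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and $H^2$, together with the cubic form and $p_1$ [Wa].

We use a base with a single $A_n$ point. Cyclic K3 orbifolds of small Betti number were used in a similar way, for null Sasakian structures, in [CMST].

### The base

Fix $m\in\{1,2\}$ and $n\ge0$ with $\rho=n+m\le19$. Let $N$ be the lattice with basis $v_1,\dots,v_\rho$ and

$$v_i^2=-2\ \ (i\le n),\qquad v_i^2=-4\ \ (i>n),\qquad v_i\cdot v_{i+1}=1,$$

all other products being zero. For $x=\sum x_iv_i$,

$$-x^2=\Big(x_1^2+\sum_{i<\rho}(x_i-x_{i+1})^2+x_\rho^2\Big)+2\sum_{i>n}x_i^2 .$$

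The bracket is at least 2 for nonzero $x\in N$. So $N$ is negative definite, and all its roots lie in the $A_n$-lattice $A=\langle v_1,\dots,v_n\rangle$.

Deleting the first column and last row of the Gram matrix leaves a triangular matrix of determinant 1. Hence $N^*/N$ is cyclic, and by (a) we may regard $N$ as a primitive sublattice of $\Lambda$.

The space $N^\perp_{\mathbb R}$ has signature $(3,19-\rho)$. For $x\in\Lambda\setminus N$, the positive 3-planes in this space that are orthogonal to $x$ form a closed nowhere dense set, possibly empty. By Baire's theorem there is a positive 3-plane $P$ with $\Lambda\cap P^\perp=N$.

Apply (b) to $P$. After changing the marking by an element of the Weyl group of $A$, the contracted curves form a chain $C$ with classes $v_1,\dots,v_n$. Thus $X$ has one singular point $\mathbb C^2/\mathbb Z_{n+1}$, or is smooth if $n=0$, and

$$e(X)=23-n+\frac1{n+1}>5 .$$

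By (c), $X^\circ=S\setminus C$ is simply connected. Since $H_1(C)=0$, duality and the exact sequences of the pair $(S,X^\circ)$ show that $H^2(X^\circ,\mathbb Z)=\Lambda/A$ and that $H_2(X^\circ,\mathbb Z)$ injects into $H_2(S,\mathbb Z)$. Both groups of $X^\circ$ are therefore free of rank $22-n$.

### The bundle and the solution

For $1\le j\le m$, let $a_j\in\Lambda/A$ be the image of $v_{n+j}$. These classes are part of a basis, because $N$ is primitive. If $m=1$, put $a_2=0$.

Every circle bundle on the link $S^3/\mathbb Z_{n+1}$ comes from a character of $\mathbb Z_{n+1}$. So the circle bundles on $X^\circ$ with classes $a_1,a_2$ extend to orbibundles on $X$.

The restriction of $a_1$ to the link is the element of $H^2(S^3/\mathbb Z_{n+1},\mathbb Z)=A^*/A$ dual to the end vertex $v_n$. This element is a generator, so the corresponding character is faithful. The first orbibundle therefore has a smooth total space $Y$. The total space $M$ of the $T^2$-orbibundle is a circle bundle over $Y$, and so is smooth too.

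Identify $H^2(X,\mathbb R)$ with $A^\perp_{\mathbb R}$. For $j\le m$, the real Chern class of the $j$-th orbibundle is the orthogonal projection $\bar v_{n+j}$ of $v_{n+j}$. It is orthogonal to $P$, which is the space of self-dual classes. So its harmonic representative $\omega_j$ is anti-self-dual, and hence of type $(1,1)$. If $m=1$, take $\omega_2=0$.

Let $E$ be the line bundle associated with $Y$. It has a connection with anti-self-dual curvature, so it is holomorphic of degree 0. It is stable because it has rank one. Since $-4\le\bar v_{n+1}^2<0$,

$$0<c_2(E)-\tfrac12c_1^2(E)\le2<e(X).$$

Thus (4) holds for a unique $\alpha'>0$. Theorem A gives a solution, and $F_H\ne0$ because $c_1(E)\ne0$. By Step 1 with $f=1$, the metric $\omega_X+\chi$ is balanced.

### The diffeomorphism type

The exceptional fibre of $Y\to X$ has codimension 4, so removing it changes neither $\pi_1$ nor $\pi_2$. The homotopy sequence over $X^\circ$ and the Hurewicz theorem give

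$$0\to\pi_2(Y)\to H_2(X^\circ,\mathbb Z)\xrightarrow{\ a_1\ }\mathbb Z\to\pi_1(Y)\to0 .$$

The class $a_1$ is primitive, so $Y$ is simply connected and $H_2(Y)\cong\mathbb Z^{21-n}$. Also, $M$ is spin because its canonical bundle is trivial.

If $m=1$, then $M=S^1\times Y$, so $Y$ is spin. By (d), $Y\cong Y_{21-n}$. The values $0\le n\le18$ give $3\le k\le21$.

If $m=2$, use the same sequence for $M$, with the surjection $(a_1,a_2)$ onto $\mathbb Z^2$. It shows that $M$ is simply connected and $H_2(M)\cong\mathbb Z^r$, where $r=20-n$. By duality all homology of $M$ is torsion-free. Its Euler characteristic is zero, so $b_3(M)=2r+2$.

By the Gysin sequence, $H^2(M)$ is pulled back from $Y$. So is $p_1(M)$, since $TM$ is the sum of the pull-back of $TY$ and a trivial line. But $H^4(Y)\cong H_1(Y)=0$, so the cubic form and $p_1(M)$ vanish. These are the invariants of $Z_r$, and (d) gives $M\cong Z_r$. The values $0\le n\le17$ give $3\le r\le20$. ∎

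## References

[AG] B. Andreas, M. Garcia-Fernandez, *Solutions of the Strominger system via stable bundles on Calabi–Yau threefolds*, Comm. Math. Phys. 315 (2012).

[BS] K. Becker, S. Sethi, *Torsional heterotic geometries*, Nuclear Phys. B 820 (2009).

[CHZ] J. Chu, L. Huang, X. Zhu, *The Fu–Yau equation in higher dimensions*, Peking Math. J. 2 (2019).

[CMST] A. Cañas, V. Muñoz, M. Schütt, A. Tralle, *Quasi-regular Sasakian and K-contact structures on Smale–Barden manifolds*, arXiv:2004.12643.

[CPY] T. Collins, S. Picard, S.-T. Yau, *The Strominger system in the square of a Kähler class*, arXiv:2211.03784.

[Do] S. K. Donaldson, *Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles*, Proc. London Math. Soc. 50 (1985).

[ES] P. Eyssidieux, F. Sala, *Instantons and framed sheaves on Kähler Deligne–Mumford stacks*, Ann. Fac. Sci. Toulouse Math. 27 (2018).

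[Fa] M. Faulk, *Hermitian–Einstein metrics on stable vector bundles over compact Kähler orbifolds*, arXiv:2202.08885.

[FGM] A. Fino, G. Grantcharov, J. Medel, *Fibrations over singular K3 surfaces and new solutions to the Hull–Strominger system*, arXiv:2501.03384.

[FGV] A. Fino, G. Grantcharov, L. Vezzoni, *Solutions to the Hull–Strominger system with torus symmetry*, Comm. Math. Phys. 388 (2021); arXiv:1901.10322.

[FY1] J.-X. Fu, S.-T. Yau, *The theory of superstring with flux on non-Kähler manifolds and the complex Monge–Ampère equation*, J. Differential Geom. 78 (2008).

[FY2] J.-X. Fu, S.-T. Yau, *A Monge–Ampère type equation motivated by string theory*, Comm. Anal. Geom. 15 (2007).

[GF] M. Garcia-Fernandez, *T-dual solutions of the Hull–Strominger system on non-Kähler threefolds*, J. Reine Angew. Math. 766 (2020); arXiv:1810.04740.

[GP] E. Goldstein, S. Prokushkin, *Geometric model for complex non-Kähler manifolds with SU(3) structure*, Comm. Math. Phys. 251 (2004).

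[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[KT] R. Kobayashi, A. Todorov, *Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics*, Tôhoku Math. J. 39 (1987).

[LY] J. Li, S.-T. Yau, *The existence of supersymmetric string theory with torsion*, J. Differential Geom. 70 (2005).

[MMS] I. Melnikov, R. Minasian, S. Sethi, *Heterotic fluxes and supersymmetry*, arXiv:1403.4298.

[Mo] D. Morrison, *Some remarks on the moduli of K3 surfaces*, in Classification of Algebraic and Analytic Manifolds, Progr. Math. 39, Birkhäuser, 1983.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[PPZ1] D. H. Phong, S. Picard, X. Zhang, *The Anomaly flow and the Fu–Yau equation*, Ann. PDE 4 (2018).

[PPZ2] D. H. Phong, S. Picard, X. Zhang, *Fu–Yau Hessian equations*, J. Differential Geom. 118 (2021); arXiv:1801.09842.

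[Sm] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962).

[SZ] I. Shimada, D.-Q. Zhang, *Classification of extremal elliptic K3 surfaces and fundamental groups of open K3 surfaces*, Nagoya Math. J. 161 (2001); arXiv:math/0007171.

[UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian–Yang–Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).

[Wa] C. T. C. Wall, *Classification problems in differential topology V: On certain 6-manifolds*, Invent. Math. 1 (1966).
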